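\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fs}{\mathcal{F}^s}
\newcommand{\Fu}{\mathcal{F}^u}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Structural stability and solenoids]
{Structurally stable diffeomorphisms with two Williams solenoids on all closed orientable 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37C20, 37C70, 37D20; Secondary 57K30}
\keywords{Structural stability, solenoid attractor, Heegaard diagram, open book, alternating braid}

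\begin{abstract}
We show that every closed orientable 3--manifold carries a structurally stable diffeomorphism whose non-wandering set is the union of a Williams solenoid attractor and a Williams solenoid repeller. The previously known examples of this kind are partially hyperbolic, and so cannot exist on the 3--sphere or its quotients. We start from an open book given by an alternating braid, remove all tangencies by stabilizing its Heegaard diagram, and absorb the resulting saddles into the two solenoids by one crossing change.
\end{abstract}

\maketitle

\section{Introduction}

Smale \cite{Sm} obtained a hyperbolic attractor from a nested sequence of solid tori. Williams \cite{W1,W2} described all one-dimensional expanding attractors by replacing the core circle with a branched 1--manifold. A diffeomorphism whose non-wandering set consists of one such attractor and one such repeller is a chaotic analogue of the north--south map of the sphere. Jiang, Ni and Wang \cite{JNW} regarded it as a ``symmetry with certain stability'' and asked which 3--manifolds have one.

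For Smale solenoids they proved that the closed orientable examples are exactly the lens spaces $L(p,q)$ with $p\neq0$. Examples on $S^3$ go back to Gibbons \cite{Gi}. Ma and Yu \cite{MY} used Williams solenoids of genus two to reach further manifolds. Wang and Zhang \cite{WZ} reached infinite families, including the Poincar\'e homology sphere and the integral surgeries on the figure eight knot.

All these maps are $\Omega$--stable. The north--south map is also \emph{structurally} stable: every $C^1$--close diffeomorphism is conjugate to it on the whole manifold. For two solenoids this requires the stable planes of the attractor to be transverse to the unstable planes of the repeller at every wandering point. That fails for the maps constructed in \cite{JNW} and \cite{WZ}, as those papers point out. On surfaces the analogous condition always fails \cite{GM}. Pochinka \cite{Po} surveys the problem and treats a class of attractors lying in surfaces, again with a negative conclusion.

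{\bf Question :} Which closed 3--manifolds admit a structurally stable diffeomorphism whose non-wandering set consists of two solenoids?

The positive results known to us are those of Bonatti and Guelman \cite{BG}, for manifolds carrying a transitive Anosov flow, and of Shi \cite{Sh}, for Heisenberg nilmanifolds. In both, the examples are partially hyperbolic. By Burago and Ivanov \cite{BI}, no 3--manifold with finite fundamental group has a partially hyperbolic diffeomorphism. One might therefore expect structural stability to restrict the topology. We show that it does not.

\begin{theorem}\label{main}
Every closed connected orientable 3--manifold $M$ admits a structurally stable $C^\infty$ diffeomorphism $g$ whose non-wandering set consists of two Williams solenoids, one attractor and one repeller. There is a Heegaard splitting $M=N_1\cup N_2$ for which these are $\bigcap_{j\geq0}g^j(N_1)$ and $\bigcap_{j\geq0}g^{-j}(N_2)$.
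\end{theorem}

A structurally stable diffeomorphism satisfies Axiom A \cite{Ma}. If it has only one basic set, then it is Anosov, and in dimension three the manifold is $T^3$ \cite{Fr,Ne}. This gives the following consequence.

\begin{corollary}
The least number of basic sets of a structurally stable diffeomorphism of a closed connected orientable 3--manifold is one for $T^3$ and two for every other manifold.
\end{corollary}

As in \cite{BG} and \cite{Sh}, we put the attractor and the repeller near two pages of an open book. Their basins are built separately and then glued, as in \cite{BGPY}. The last step is a crossing change between two spines, an operation which comes from \cite{JNW}, \cite{MY} and \cite{WZ}. There are two new points. The tangencies forced by the binding can be exchanged for finitely many saddle points. The crossing change can then be placed so that it absorbs all these saddles and creates no tangency.

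Section \ref{basic} fixes definitions and recalls the facts we use.

In Section \ref{braids} we give $M$ a planar open book with a special pseudo-Anosov monodromy.

In Section \ref{diagrams} we stabilize its Heegaard diagram until it is ``open''.

In Section \ref{model} we turn an open diagram into a diffeomorphism with transverse invariant foliations, which has two solenoids and finitely many saddles.

In Section \ref{rectangles} we find the place for the crossing change.

In Section \ref{crossing} we perform it and prove Theorem \ref{main}. We close with some remarks.

\section{Basic definitions and constructions}\label{basic}

\subsection{Solenoids and stability}

An \emph{attracting set} of a diffeomorphism $f$ is a set $\Lambda=\bigcap_{j\geq0}f^j(H)$, where $H$ is compact and $f(H)\subset\Int H$.

\begin{definition}
A \emph{Williams solenoid attractor} is a topologically mixing hyperbolic attracting set which has one-dimensional unstable bundle and meets each local stable manifold in a totally disconnected set. A \emph{Williams solenoid repeller} is such an attractor for $f^{-1}$.
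\end{definition}

These are the mixing one-dimensional expanding attractors. By \cite{W1,W2}, each is conjugate to the shift on the inverse limit of an expanding immersion of a branched 1--manifold.

We use standard hyperbolic theory \cite{KH}, mainly in the following form. Suppose that $H$ has dimension three and carries a 2--dimensional foliation preserved by $f$. Suppose that on $\Lambda$ its tangent planes are uniformly contracted and the quotient lines are uniformly expanded. Then $\Lambda$ is hyperbolic and contains its unstable manifolds. Every point of $H$ lies in the stable manifold of a point of $\Lambda$, and these stable manifolds are injectively immersed planes tangent to the foliation. If $\Lambda$ is mixing, its periodic points are dense in it.

We also use Robbin's theorem \cite{Ro}: a $C^2$ diffeomorphism of a closed manifold is structurally stable if it satisfies Axiom A and all its stable and unstable manifolds meet transversely.

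\subsection{Pseudo-Anosov maps and open books}\label{pa}

Let $\phi$ be a pseudo-Anosov map of $\Sigma=S^2$, with finite singular set $P$ and dilatation $\lambda>1$ (see \cite{FLP}). The surface $\Sigma'=\Sigma\setminus P$ has flat charts $(x,y)$, unique up to translation and a common sign, in which $\phi(x,y)=(\lambda x,y/\lambda)$. A point $c\in P$ has cone angle $k_c\pi$. It has $k_c$ horizontal and $k_c$ vertical separatrices, which divide a neighborhood into $2k_c$ quadrants. Near $c$ we center the coordinates at $c$ and put $r=\sqrt{x^2+y^2}$. We always assume that $\phi$ fixes every $c$ and every quadrant, and that some $k_c$ equals $1$.

\begin{lemma}\label{dense}
Every oriented vertical segment crosses every horizontal separatrix in each of the two possible directions. The same holds with horizontal and vertical exchanged.
\end{lemma}

\begin{proof}
The double cover which orients the foliations is connected, because some $k_c$ is odd. The lifted foliations are those of a pseudo-Anosov map, so both lifts of the separatrix are dense. They run in opposite directions, and each crosses a fixed lift of the segment.
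\end{proof}

On $\Sigma\times\R$ put $f(p,t)=(\phi(p),t+1)$. Let $D_c$ be the open disk of small radius $\rho$ about $c$. When it is used as a parameter space we write its coordinates as $(\xi,\eta)$. Consider
\begin{equation}\label{tube}
(\xi,\eta,t)\longmapsto(\lambda^t\xi,\lambda^{-t}\eta,t),
\end{equation}
defined for $0\leq t\leq1$ and extended equivariantly. It identifies $D_c\times\R$ with an $f$--invariant tube $T_c$ about $\{c\}\times\R$. In these \emph{tube coordinates}, $f$ only adds $1$ to $t$. The \emph{layer} and the \emph{page} are
$$L=(\Sigma\times\R)\setminus\bigcup_cT_c,\qquad F=L\cap\{t=0\}=\Sigma\setminus\bigcup_cD_c .$$

Choose an $f$--invariant vector field $v$ on $L$ with $dt(v)=1$. We take it to be $\partial_t$ in tube coordinates near $\partial L$, and $\partial_t$ in product coordinates outside slightly larger tubes. Following $f$ by the time $-1$ map of $v$ gives a diffeomorphism $\bar\phi$ of $F$. It is $\phi$ made equal to the identity near the boundary, without twisting the separatrices.

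For integers $n=(n_c)$, let $M(\phi,n)$ be the open book with page $F$ whose monodromy is $\bar\phi$ composed with $n_c$ Dehn twists parallel to each $\partial D_c$. It does not depend on $\rho$.

\section{Alternating braids}\label{braids}

In the braid group on $d\geq4$ strands, put $\tau_j=\sigma_j$ for odd $j$ and $\tau_j=\sigma_j^{-1}$ for even $j$. We call a braid \emph{alternating} if it is a positive word in $\tau_1,\dots,\tau_{d-1}$ in which every letter occurs. Let $e_i$ be the sum of the signs of the crossings involving the $i$th strand.

\begin{lemma}\label{penner}
An alternating pure braid is represented by a map $\phi$ as in Section \ref{pa}, with $P=\{1,\dots,d,\infty\}$, $k_i=1$ and $k_\infty=d-2$. Surgery on its closure with coefficients $e_i/2+m_i$ gives $M(\phi,n)$, where $n_\infty=0$ and $n_i=\pm m_i$.
\end{lemma}

\begin{proof}
In the double cover of the disk branched at the punctures, the $\tau_j$ become Dehn twists of alternating signs along a chain of curves. So the braid is pseudo-Anosov by Penner's construction \cite{Pe}. We describe the invariant train track in the disk.

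Put the punctures at $1,\dots,d$ on the real line. Surround each by a small loop with one cusp, ending in a stem which points up for odd $j$ and down for even $j$. Join the stems at $j$ and $j+1$ by a branch $l_j$ which crosses $[j,j+1]$ once and is symmetric about its midpoint.

The map $\tau_j$ rotates $l_j$ and its two loops rigidly through the angle $\pm\pi$, counterclockwise for odd $j$. The image of $l_{j\pm1}$ is carried by the path which follows $l_{j\pm1}$, goes round the adjacent loop, and follows $l_j$. The other branches are fixed. Since every letter occurs, the transition matrix of the braid on the $l_j$ is primitive. Hence the singularities are given by the complementary regions of the track \cite{Pe,BH}. These are $d$ punctured monogons and an outer region with $d-2$ cusps.

Each $\tau_j$ preserves the rays from the outer cusps to the boundary of the disk, up to isotopy fixing that boundary. So there is no twisting at $\infty$. The loop about the $i$th puncture returns to itself after a total rotation of $e_i\pi$. Thus $\bar\phi$ is the braid with framing $e_i/2$ on its $i$th strand. The open book is surgery on this framed link, and a boundary twist changes one framing by $\pm1$.
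\end{proof}

\begin{proposition}\label{book}
Every closed connected orientable 3--manifold $M$ is $M(\phi,n)$ for some $\phi$ as in Lemma \ref{penner}, with $n_\infty=0$ and $n_i=\pm1$ for $1\leq i\leq d$.
\end{proposition}

\begin{proof}
By the Lickorish--Wallace theorem \cite{Li,PS}, $M$ is integral surgery on the closure of a pure braid $b_0$. We may assume that $b_0$ has $d-2\geq2$ strands, which we call the \emph{old} strands. Append a word $ww^{-1}$ so that each old strand occupies an odd place after some letter and an even place after some letter.

Add two strands in positions $1$ and $2$, and call the second the \emph{spacer}. Put
$$u=\tau_2\cdots\tau_{d-1},\qquad u'=\tau_{d-1}\cdots\tau_2 .$$
The word $u$ moves the spacer to the far right, and $u'$ moves it back. Replace each letter $\sigma_i^{\pm1}$ of $b_0$ by either $\tau_{i+2}uu'$ or $u\tau_{i+1}u'$. These words cross the same two old strands with opposite signs, so one of them gives the required sign. Finally put $\tau_1^2$ in front. The result is an alternating pure braid, and deleting the two new strands recovers $b_0$.

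Every old strand crosses the spacer at least once with each sign. Replacing such a letter $\tau_j$ by $\tau_j^{2a+1}$, $a\geq0$, changes $e_i/2$ by $\pm a$ for that strand. Apart from the spacer, no other strand is affected. So we can arrange that each old strand has surgery coefficient $e_i/2+1$.

Give the spacer the coefficient $e_2/2+1$. Give the first strand the coefficient $0$, which is $e_1/2-1$. The first strand closes to a meridian of the spacer. A $0$--framed meridian cancels the component it encircles \cite[\S5.3]{GS}, so this surgery still gives $M$. Now apply Lemma \ref{penner}.
\end{proof}

From now on we fix such $\phi$ and $n$.

\section{Open Heegaard diagrams}\label{diagrams}

Join two copies $F_1$, $F_2$ of the page by the annuli $G^0=\bigcup_c\partial D_c\times[1,2]$. Write $\partial D_c=\R/2k_c\Z$, with the vertical separatrices at the even integers and the horizontal ones at the odd integers. The intervals $(j,j+1)\times\{i\}$, $i=1,2$, are the \emph{openings}. An opening is specified by a quadrant and by the number $i$, which we call its layer. It has one end on a vertical separatrix and one on a horizontal separatrix.

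The \emph{$s$--arcs} are the segments $\{2j\}\times[1,2]$. The \emph{$u$--arcs} are the straight segments from $(2j+1,1)$ to $(2j+1+2k_cn_c,2)$.

We add closed curves by stabilization. The term \emph{$s$--curve} includes the $s$--arcs, and similarly for $u$. Let $\gamma$ be an embedded arc in the interior of the diagram, disjoint from the $s$--curves and transverse to the $u$--curves, whose ends lie on no curve. Remove small disks about its ends. Glue the two new boundary circles, keeping the surface orientable, so that $\gamma$ closes up. The closed curve $\gamma$ is a new $s$--curve and the glued circle is a new $u$--curve. We call this an \emph{$s$--stabilization}. A \emph{$u$--stabilization} is defined by exchanging $s$ and $u$.

Let $G$ be obtained from $G^0$ by stabilizations, and put $S=F_1\cup G\cup F_2$. Compressing $G$ along the closed $s$--curves gives back the annuli with their $s$--arcs. The same holds for $u$. So $S$ bounds two handlebodies:
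\begin{itemize}
\item $H^+$ is $F\times[1,2]$ with 1--handles whose belt circles are the closed $s$--curves. Its ends are attached to $F_1$ and $F_2$ by the identity, and the $s$--arcs are interval fibres.
\item $H^-$ is $F\times[1,2]$ with 1--handles whose belt circles are the closed $u$--curves. Its ends are attached to $F_1$ by the identity and to $F_2$ by $\bar\phi$, and the $u$--arcs are interval fibres.
\end{itemize}
For $G^0$ this is the usual Heegaard splitting of $M(\phi,n)$, once the circles $\partial D_c$ are suitably oriented. Our moves are ordinary stabilizations of the splitting. Hence $H^+\cup_SH^-\cong M$.

\begin{definition}
A \emph{face} is a component of $G$ cut along all its curves. The diagram is \emph{open} if every face is a disk whose boundary contains exactly one opening.
\end{definition}

\begin{definition}
The crossings divide the curves of an open diagram into segments. An \emph{$s$--gate} is a segment of an $s$--curve which lies between two distinct faces whose openings end on the same vertical separatrix $\sigma$. The gate is
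\begin{itemize}
\item \emph{straight} if the openings are in one layer, on opposite sides of $\sigma$;
\item \emph{diagonal} if they are in different layers, on opposite sides of $\sigma$;
\item \emph{reversing} if they are in different layers, on the same side of $\sigma$.
\end{itemize}
We define \emph{$u$--gates} in the same way, using $u$--curves and horizontal separatrices.
\end{definition}

\begin{proposition}\label{open}
The diagram $G^0$ can be stabilized to an open diagram $G$ in which every closed $s$--curve contains an $s$--gate and every closed $u$--curve contains a $u$--gate. Moreover $G$ has a diagonal $s$--gate and a diagonal $u$--gate.
\end{proposition}

\begin{proof}
We treat the annuli separately.

{\bf Case 1:} $k_c=1$ and $n_c=\pm1$.

By reflection assume $n_c=1$. The two arcs cross once, and there are three faces. Two are triangles, with openings $(1,2)\times\{1\}$ and $(0,1)\times\{2\}$. The third is a hexagon, with openings $(0,1)\times\{1\}$ and $(1,2)\times\{2\}$.

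Let $\gamma$ start in one triangle, enter the hexagon across the $u$--arc, and leave it across the $u$--arc into the other triangle. It separates the two openings of the hexagon. Perform the $s$--stabilization along $\gamma$. The hexagon becomes two disks with one opening each. Each triangle acquires a hole joined to its boundary by a slit, so it remains a disk.

The part of $\gamma$ in the hexagon is a diagonal $s$--gate. The new $u$--curve lies between the two former triangles and gives a diagonal $u$--gate.

{\bf Case 2:} $c=\infty$ and $n_c=0$.

The faces are the strips $E_j=[j,j+1]\times[1,2]$, each with two openings. For each $j$ perform the $u$--stabilization along
$$b_j=[2j-\tfrac13,2j+\tfrac13]\times\{1.5\},$$
and call the glued circle $a_j$. Then perform the $s$--stabilization along the polygonal arc $a_j'$ with successive vertices
$$(2j+\tfrac16,1.6),\quad(2j+\tfrac16,1.4),\quad(2j+\tfrac{11}6,1.4),\quad(2j+\tfrac{11}6,1.6),$$
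with corners rounded, and call the glued circle $b_j'$. The arc $a_j'$ crosses $b_j$, one $u$--arc, and $b_{j+1}$.

In $E_{2j}$, a segment of $b_j$ followed by a segment of $a_j'$ runs from the $s$--arc to the $u$--arc. Below this path is a disk. Above it is a disk with two holes, each joined to the path by a slit, which is again a disk after cutting. The strip $E_{2j+1}$ is the mirror image. So each face is a disk with one opening.

The two segments of this path are a reversing $u$--gate and a reversing $s$--gate. The circle $a_j$ lies between the upper faces of $E_{2j-1}$ and $E_{2j}$, and gives a straight $s$--gate. The circle $b_j'$ lies between the upper faces of $E_{2j}$ and $E_{2j+1}$, and gives a straight $u$--gate.
\end{proof}

We fix this diagram $G$. Its combinatorial type is independent of $\rho$.

\section{Diffeomorphisms from open diagrams}\label{model}

\subsection{The wandering set}

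Identify a collar of each component of $\partial G$ with a collar of the boundary in $\overline{D_c}$, so that the arcs follow the separatrices. A \emph{defining function} for the $s$--curves is a smooth function on $G$, given locally up to sign, whose zero set is the union of the $s$--curves and whose differential is nonzero there. The same definition applies to $u$--curves.

\begin{lemma}\label{functions}
There are defining functions $X$ for the $s$--curves and $Y$ for the $u$--curves such that
$$(X,Y)=(\xi,\eta)\ \text{near }\partial F_1,\qquad (X,Y)=(\xi,\lambda\eta)\ \text{near }\partial F_2,$$
and the only critical points of $XY$ are the crossings of the diagram.
\end{lemma}

\begin{proof}
A partition of unity, applied to absolute values, gives defining functions $X,Y_0$ with these boundary values. Put $w_0=|XY_0|$ and consider one face. For small $\varepsilon$, the set $\{w_0\leq\varepsilon\}$ is a thin strip along the part of the boundary outside the opening. It contains no critical point except the crossings. The rest, $\Phi=\{w_0\geq\varepsilon\}$, is a disk bounded by a level arc and a subarc of the opening.

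On the corresponding quadrant of $\overline{D_c}$, let $w_1$ be $|\xi\eta|$ or $\lambda|\xi\eta|$, according to the layer. Then $\Psi=\{w_1\geq\varepsilon\}$ is a disk of the same kind, on which $w_1$ has no critical point. The collar identification carries $w_0$ to $w_1$. Extend it along the level arcs so that it still does so, and then extend its germ along $\partial\Phi$ to a diffeomorphism $\Phi\to\Psi$.

Let $w$ be the pullback of $w_1$ on each $\Phi$, and $w_0$ elsewhere. Then $Y=Y_0w/w_0$ has the required properties.
\end{proof}

Take two copies $L_1,L_2$ of the layer, and use tube coordinates to form
$$U=L_1\cup(G\times\R)\cup L_2 .$$
The function $t$ and the map $f$ extend to $U$, with $f(p,t)=(p,t+1)$ on $G\times\R$. The level $\{t=0\}$ is $S$. On $G\times\R$ put
$$x=\lambda^tX,\qquad y=\lambda^{-t}Y .$$
By \eqref{tube}, $x$ extends the flat coordinate $x$ of both layers. The function $y$ extends the flat coordinate $y$ of $L_1$, and $\lambda$ times that of $L_2$. So the equations $dx=0$ and $dy=0$ define smooth $f$--invariant foliations $\Fs$ and $\Fu$ of $U$.

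\begin{lemma}\label{transverse}
The foliations $\Fs$ and $\Fu$ are nonsingular and transverse.
\end{lemma}

\begin{proof}
This is clear in the layers. On $G\times\R$ we have
$$dx\wedge dy=dX\wedge dY-(\log\lambda)\,d(XY)\wedge dt .$$
The first term is nonzero at the crossings, and the second is nonzero elsewhere.
\end{proof}

\begin{remark}\label{symmetry}
The construction is symmetric in $s$ and $u$. Relabel $L_2$ by giving the point $f(p,t)$ the label $(p,t)$. On $G\times\R$ replace $t$ by $t-\chi$, where $\chi\colon G\to[0,1]$ is $0$ near $\partial F_1$ and $1$ near $\partial F_2$. The functions $X,Y$ become $\lambda^\chi X,\lambda^{-\chi}Y$, which equal $(\lambda\xi,\eta)$ near $\partial F_2$. After reparametrizing the annuli so that the $u$--arcs are fibres, we have the original situation with $(s,x,t,\phi,f)$ replaced by $(u,y,-t,\phi^{-1},f^{-1})$.

Flowing along $v$, extended by $\partial_t$ on $G\times\R$, carries the new zero level to $S$. It does so by the identity on $F_1\cup G$ and by $\bar\phi$ on $F_2$. So the symmetry exchanges the roles of $H^+$ and $H^-$.
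\end{remark}

\subsection{Adding the attracting and repelling sets}

\begin{proposition}\label{basin}
For all small $\rho$, there is a 3--manifold $B^+\supset U$ to which $f$ and $\Fs$ extend smoothly, with the following properties.

1. $\Lambda^+=B^+\setminus U$ is a hyperbolic attracting set with basin $B^+$. Its stable manifolds are the leaves of $\Fs$.

2. $\Lambda^+$ is the union of a Williams solenoid attractor $A$ and the unstable manifolds of fixed points $p_\alpha$, one for each closed $s$--curve $\alpha$. We have $W^s(p_\alpha)=\{p_\alpha\}\cup(\alpha\times\R)$.

3. $\Lambda^+\cup\{t\geq0\}$ is the handlebody $H^+$ bounded by $S$.
\end{proposition}

\begin{proof}
It suffices to treat one defining function. Indeed, if $X$ and $X'$ agree near $\partial G$, then $|X/X'|$ extends to a smooth positive function. The map
$$(p,t)\longmapsto(p,t+\log_\lambda|X/X'|(p))$$
commutes with $f$, is the identity near $\partial G\times\R$, and matches the two foliations.

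\noindent{\bf Step 1:} We make the usual DA modification of $\phi$ (see \cite{Sm} and \cite[\S17.2]{KH}).

Choose a smooth function $\mu(r)$ which equals $\lambda^2$ near $0$ and equals $1$ outside a very small interval. We require $-\mu<r\mu'\leq0$, and $\mu'<0$ where $1<\mu<\lambda^2$. For $|t|\leq1$, let $\kappa_t$ be the diffeomorphism of $\Sigma'$ given by $(x,\mu(r)^ty)$ near $P$ and by the identity elsewhere. Put $\psi=\phi\kappa_1$. This map preserves the vertical foliation, multiplies $|dx|$ by $\lambda$, and equals $(\lambda x,\lambda y)$ near $P$.

Let $O\subset\Sigma'$ be the set of points whose backward orbits converge to $P$. Then $A=\Sigma'\setminus O$ is an attracting set with basin $\Sigma'$. Let $\mu(r_0)=\lambda$. The set $O$ contains the punctured disks $r<r_0$ and the points with $r=r_0$, $y=0$. At every other point the vertical derivative $(\mu+\mu'y^2/r)/\lambda$ is less than $1$. So $A$ is hyperbolic.

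Every long vertical segment meets one of these disks. Hence $A$ contains no vertical arc, since the backward images of such an arc would be long. The stable manifold of each periodic point of $A$ is a dense vertical leaf, so it crosses every unstable arc. By the spectral decomposition, $A$ is a single mixing basic set.

\noindent{\bf Step 2:} We treat the annuli $G^0$ with their $s$--arcs.

On $B_0=\Sigma'\times\R$ consider $(p,z)\mapsto(\psi(p),z/\lambda)$ and the foliation $dx=0$. The set $A=A\times\{0\}$ is a Williams solenoid attractor with basin $B_0$. On each half $z>0$ and $z<0$ put $t=-\log_\lambda|z|$.

For $0\leq t\leq1$ consider the maps
$$\theta_t^0=\phi\kappa_t^{-1}\phi^{-1},\qquad \theta_t^1=\phi\,\theta^0_{t-1}\psi^{-1}.$$
Both are supported near $P$ and preserve $x$. Close to $P$ both equal $(x,\lambda^{-2t}y)$. Let $\theta_t$ be a convex combination of them which equals $\theta_t^0$ near $t=0$ and $\theta_t^1$ near $t=1$. Extend the family by $\theta_{t+1}\psi=\phi\theta_t$. Then $\Theta(p,z)=(\theta_t(p),t)$ is a smooth conjugacy from either half of $B_0$ to $(\Sigma'\times\R,f)$, and it preserves $|dx|$.

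Extend the cone coordinates $(x,y)$ over $O$ by requiring that $\psi$ multiply them by $\lambda$. Let
$$Z_0=\{(p,z)\in O\times\R: r|z|\leq\rho\}.$$
For small $\rho$, the map $\Theta$ carries each half of $Z_0$ onto the closed tubes minus their axes, with tube coordinates $(\xi,\eta)=(x|z|,y|z|)$. So the closure of the rest of $B_0\setminus A$ is identified with $L_1\sqcup L_2$.

On $Z_0$ our map is the time one map of the flow $(\lambda^sx,\lambda^sy,\lambda^{-s}z)$. This flow is free and proper. Its orbit space is $G^0$, with coordinates $rz$ and the polar angle. The boundary of $(\Sigma\setminus\{r<\rho/2\})\times[-1,1]$, with corners rounded, gives a section. Thus $Z_0=G^0\times\R$ and $x=\lambda^tX$, where $X$ defines the $s$--arcs and equals $\xi$ near the boundary. This proves the proposition when there are no closed curves.

\noindent{\bf Step 3:} We add the saddles.

The surface $G$ with its $s$--curves is obtained from $G^0$ by attaching a handle with belt circle $\alpha$ for each closed $s$--curve $\alpha$. The attaching disks $D_\alpha^\pm$ are disjoint from each other, from the $s$--arcs and from the boundary. For each $\alpha$ take
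$$Z_\alpha=\{(x,w)\in\R\times\R^2:|x||w|<1\},$$
with the flow $(\lambda^sx,\lambda^{-s}w)$, its time one map, and the foliation $dx=0$. Let $p_\alpha$ be the origin.

Each half $\pm x>0$ has an open disk as its orbit space. Glue it to $\Int D_\alpha^\pm\times\R$, matching the flows and the functions $|x|$, and keeping the result orientable. Call the result $B^+$. It is Hausdorff, because points of $Z_\alpha$ approaching the plane $x=0$ have $t\to-\infty$ in $B_0$ and leave every compact subset of $B_0$.

Let $\Lambda^+$ be the union of $A$ and the $x$--axes of the $Z_\alpha$. Attach a thin 1--handle along each axis to the handlebody of Step 2. The result is a trapping region with attracting set $\Lambda^+$, and it is $H^+$. After smoothing, its boundary gives a section of the flow on $(Z_0\cup\bigcup Z_\alpha)\setminus\Lambda^+$. So this set is $G\times\R$, with $x=\lambda^tX$ for a defining function $X$ of the $s$--curves. This identifies $B^+\setminus\Lambda^+$ with $U$.

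Finally, $f$ multiplies $|dx|$ by $\lambda$. Every orbit in $\Lambda^+$ spends all but a bounded number of iterates near $A$ or near a saddle, where the leaves are contracted. Hence $\Lambda^+$ is hyperbolic, with $\Fs$ as its stable foliation.
\end{proof}

By Remark \ref{symmetry} we also get $B^-=U\cup\Lambda^-$, to which $f$ and $\Fu$ extend. The set $\Lambda^-$ consists of a Williams solenoid repeller $R$ and the stable manifolds of fixed points $q_\beta$, one for each closed $u$--curve $\beta$. We have $W^u(q_\beta)=\{q_\beta\}\cup(\beta\times\R)$ and $\Lambda^-\cup\{t\leq0\}=H^-$. Therefore
$$B^+\cup_UB^-=H^+\cup_SH^-\cong M .$$
So $f$ is a diffeomorphism of $M$ whose invariant foliations are transverse. It remains to get rid of the isolated saddles.

\section{Rectangles in the invariant leaves}\label{rectangles}

Choose a periodic point $o\in\Sigma'$ of $\phi$, and $q\geq1$ such that $\phi^q(x,y)=(\lambda^qx,\lambda^{-q}y)$ in a flat chart centered at $o$. For small $\varepsilon_0$, the set
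$$T_o=\{(x,y,t):|x|\leq\varepsilon_0\lambda^t,\ |y|\leq\varepsilon_0\lambda^{-t}\}$$
is an $f^q$--invariant tube about $\{o\}\times\R$. It lies in $\Int L$ for all small $\rho$. Let $I$ and $J$ be the horizontal and vertical segments of length $2\varepsilon_0$ centered at $o$. Then $J\times(-\infty,0]$ and $I\times[0,\infty)$ lie in $T_o$.

Let $e$ be a $u$--gate with horizontal separatrix $\sigma$. Let $p\in\Int J$ lie on $\sigma$, at distance $x_p$ along it from the singular point. Each of the two openings of $e$ determines a \emph{port} $(i,\pm)$ at $p$. Here $i$ is its layer, and the sign gives the corresponding side of $p$ in $J$.

\begin{lemma}\label{passage}
For all small $\rho$ and every neighborhood $J'$ of $p$ in $J$, there is an embedded arc in a leaf of $\Fs$ with the following properties. It is transverse to $\Fu$ and crosses $e\times\R$. It lies in the union of $(G\times\R)\cap\{|x|=x_p\}$ and the copies of $J'\times[0,\infty)$ in the two layers. Its ends lie at level $t=0$, at the two ports, and point away from $p$.
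\end{lemma}

\begin{proof}
The backward $\phi$--orbit of $p$ converges to the singular point along $\sigma$. So for small $\rho$ the ray $\{p\}\times[0,\infty)$ first meets $\partial L$ at $t_p=\log_\lambda(x_p/\rho)$. It meets it transversely, at the point of $\partial D_c$ on $\sigma$.

The set $\{|x|=x_p\}$ in $G\times\R$ is the graph $t=\log_\lambda(x_p/|X|)$ over the complement of the $s$--curves. On it $|y|=|XY|/x_p$. So a path in this complement lifts to an arc transverse to $\Fu$ whenever $XY$ has nonzero derivative along it.

In each face, the small level sets of $|XY|$ are parallel arcs which follow the boundary from one end of the opening to the other. So we can join an interior point of $e$ to a point of the opening arbitrarily close to $\sigma$, by a path along which $|XY|$ increases. Do this in both faces adjacent to $e$. They are distinct, so we get an embedded path. Lift it to the graph.

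Since $x$ agrees with the flat coordinate of both layers, the ends of the lift lie over $J$, close to $(p,t_p)$. Continue each end to level $0$, staying close to $\{p\}\times[0,t_p]$ and slowly increasing the distance from $p$.
\end{proof}

We call this arc a \emph{passage} at $p$.

\begin{proposition}\label{rectangle}
For all small $\rho$ there is an embedded rectangle $\Delta^+\cong J\times[0,1]$ in a leaf of $\Fs$ with the following properties.

1. $\partial\Delta^+\subset U$, and near $\partial\Delta^+$ the foliation $\Fu$ cuts out the lines $\{y\}\times[0,1]$.

2. The side $J\times\{0\}$ is $J\times\{-1\}\subset L_1$, with its flat coordinate. The strip $J\times(-\infty,-1)\subset L_1$ is disjoint from $\Delta^+$.

3. The opposite side crosses $W^u(q_\beta)$ for every closed $u$--curve $\beta$.

4. $\Delta^+$ contains a point of $A$.
\end{proposition}

\begin{proof}
We first construct the opposite side $\delta$. By Lemma \ref{dense}, we can put a passage through a given gate in any subinterval of $J$, with either identification of the two sides of $\sigma$ with the signs $\pm$. In particular a diagonal $u$--gate gives passages joining $(1,-)$ to $(2,+)$, and passages joining $(2,-)$ to $(1,+)$. So we can change layer anywhere. A reversing gate gives passages joining $(1,-)$ to $(2,-)$, and passages joining $(1,+)$ to $(2,+)$.

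We will use finitely many points $p$. We choose them with distinct values of $x_p$, and only then choose $\rho$. The passages can then be taken disjoint. Between passages, $\delta$ consists of graphs $t=t(y)$ in the strips $J\times[-\frac12,0]$ of the two layers.

Start at the initial point of $J$, in $L_1$ at level $-\frac12$. Change to $L_2$ before reaching $o$. After passing $o$, use a separate subinterval for each closed $u$--curve $\beta$, entering and leaving it in $L_2$. If the chosen gate of $\beta$ is straight or diagonal, go through its passage, changing layer before and after as necessary. If it is reversing, take points $p_1<p_2<p_3<p_4$ and proceed as follows.
\begin{itemize}
\item Go forward in $L_2$, at level $-\frac12$ past $p_1$ and $p_2$. At $p_3$ use the reversing gate to pass from $(2,-)$ to $(1,-)$.
\item Go backward in $L_1$ at level $0$. At $p_2$ use a diagonal gate to pass from $(1,+)$ to $(2,-)$.
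\item Go backward in $L_2$ at level $0$. At $p_1$ use the reversing gate to pass from $(2,+)$ to $(1,+)$.
\item Go forward in $L_1$, at level $-\frac12$ past $p_2$ and $p_3$. At $p_4$ change to $L_2$.
\end{itemize}
In each layer the forward and backward pieces are at different levels where they overlap, so they are disjoint. After the last $\beta$, change to $L_1$ and finish at the terminal point of $J$ at level $-\frac12$. Smoothing the corners gives an embedded arc $\delta$ in a leaf of $\Fs$, transverse to $\Fu$.

Together with $\partial J\times[-1,-\frac12]$ and $J\times\{-1\}$ in $L_1$, the arc $\delta$ forms a simple closed curve. The leaf is a plane, so this curve bounds a compact disk $\Delta^+$. The strip $J\times(-\infty,-1)$ misses the curve and lies in no compact subset of $B^+$. Hence it is outside $\Delta^+$, and the four corners of $\Delta^+$ are convex. The foliation cut out by $\Fu$ is tangent to two opposite sides and transverse to the other two. This gives the required coordinates near the boundary, and they extend over the disk.

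The ray $\{o\}\times(-1,\infty)\subset L_1$ starts inside $\Delta^+$ and misses its boundary, so it stays inside. It is mapped into itself by $f^q$. So the leaf is invariant under $f^q$, and $\Delta^+$ contains the periodic point to which $f^q$ contracts it. This point is not a saddle $p_\alpha$, because $W^s(p_\alpha)$ misses the layers. Hence it lies in $A$.
\end{proof}

By symmetry there is a rectangle $\Delta^-$ in a leaf of $\Fu$ with one side $I\times\{1\}\subset L_1$. It contains a point of $R$, and its opposite side crosses every $W^s(p_\alpha)$. We now fix $\rho$ so that both rectangles exist.

\begin{proposition}\label{box}
There are an embedded box $Q=[-1,1]^3\subset M$, with coordinates $(x,y,z)$, and a number $\frac12<a<1$ such that the sets
$$K^+=\{|y|\leq a,\ 1-a\leq z\leq a\},\qquad K^-=\{|x|\leq a,\ -a\leq z\leq a-1\}$$
have the following properties.

1. $\Lambda^\pm\cap Q$ lies in the interior of $K^\pm$ relative to $Q$. Both $A$ and $R$ meet $\Int Q$.

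2. $\Fs$ is given by $dx=0$ on $Q\setminus K^-$, and $\Fu$ is given by $dy=0$ on $Q\setminus K^+$.

3. Each $W^s(p_\alpha)$ contains a set $\{x=x_\alpha,\ z<-a\}$ with $|x_\alpha|<a$. Each $W^u(q_\beta)$ contains a set $\{y=y_\beta,\ z>a\}$ with $|y_\beta|<a$.
\end{proposition}

\begin{proof}
Choose $C$ with $t>1-C$ on $\Delta^+\cap U$. The union of $\Delta^+$ and $J\times[-C,-1]\subset L_1$ is a compact disk in a leaf. The flat coordinate $x$ of $L_1$ extends to a neighborhood of this disk as a submersion defining $\Fs$. Choose a vector field there on which $dx$ equals $1$. We require it to equal $\partial_x$ near $J\times[-C,-1]$, and to be tangent to $\Fu$ near $\partial\Delta^+$. This is possible by Lemma \ref{transverse}.

Its flow thickens the disk to an embedded product, over a short interval of values of $x$. In the thickened $\Delta^+$, the foliation $\Fs$ is $dx=0$ everywhere. Near the thickened $\partial\Delta^+$, the foliation $\Fu$ is $dy=0$, where $y$ is the first coordinate of $J\times[0,1]$. Thicken $\Delta^-$ in the $y$ direction in the same way.

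For a large multiple $l$ of $q$, consider
$$Q_0=\lambda^{-l}I\times\lambda^{-l}J\times[1-l,l-1]\subset T_o\subset L_1 .$$
Let $Q_+$ be the image under $f^l$ of the part of the thickened $\Delta^+$ with $x\in\lambda^{-2l}I$. Let $Q_-$ be the image under $f^{-l}$ of the part of the thickened $\Delta^-$ with $y\in\lambda^{-2l}J$.

The part of $f^{-l}(Q_0)$ with $t\geq-C$ lies in the thickened $J\times[-C,-1]$. So $Q_+$ meets $Q_0$ exactly in the face $t=l-1$. Likewise $Q_-$ meets $Q_0$ exactly in the face $t=1-l$. For large $l$ the sets $Q_\pm$ are disjoint, since they are close to $\Lambda^\pm$. The coordinates $x,y$ agree near the common faces. Thus $Q=Q_-\cup Q_0\cup Q_+$ is a box.

Rescale its coordinates so that $z=0$ lies in the middle of $Q_0$ and $z=\pm1$ is the far face of $Q_\pm$. For $a$ close to $1$, all the assertions follow from Proposition \ref{rectangle}.
\end{proof}

\section{The crossing change}\label{crossing}

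Choose a diffeomorphism $h$ of $M$, supported in $\Int Q$, which changes only the coordinate $z$. We require that for $|x|,|y|\leq a$ it moves $(x,y,a)$ below the level $-a$. So $h$ pushes the tube $K^+$ through the tube $K^-$, and $h(K^+)\cap K^-=\emptyset$.

By Proposition \ref{box}(2), $h$ preserves $\Fs$ near $K^+$, and $h^{-1}$ preserves $\Fu$ near $K^-$.

\begin{lemma}\label{htrans}
The foliations $h(\Fu)$ and $\Fs$ are transverse on $M\setminus(h(\Lambda^+)\cup\Lambda^-)$.
\end{lemma}

\begin{proof}
Outside $Q$, and on $K^-$, the pair is $(\Fu,\Fs)$. On $h(K^+)$ it is $(h(\Fu),h(\Fs))$. In both cases Lemma \ref{transverse} applies. In the rest of $Q$ the two foliations are $dy=0$ and $dx=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $m$ so large that the handlebodies $V^\pm=f^{\pm m}(H^\pm)$ satisfy $V^\pm\cap Q\subset K^\pm$. Then $h(V^+)\cap V^-=\emptyset$. Put
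$$N_1=M\setminus\Int V^-,\qquad N_2=V^-,\qquad g=h\circ f^N .$$
We show that $g$ has the required properties for all large $N$. The map $h$ and the handlebodies do not depend on $N$.

\noindent{\bf Step 1:} Hyperbolicity.

For large $N$ we have $f^N(N_1)\subset\Int V^+$. So $g(N_1)\subset\Int N_1$, and $g$ preserves $\Fs$ on $N_1$. On this compact set, $f^N$ contracts the leaves exponentially in $N$ and multiplies their transverse measure $|dx|$ by $\lambda^N$. The map $h$ distorts both by a bounded factor. So for large $N$ the map $g$ contracts the leaves by at least $\frac12$ and expands the transverse measure by at least $2$. Hence
$$\Lambda=\bigcap_{j\geq0}g^j(N_1)$$
is a hyperbolic attracting set. In $N_1$ its stable manifolds are tangent to $\Fs$.

\noindent{\bf Step 2:} The set $\Lambda$ is mixing.

We measure the length of arcs transverse to $\Fs$ by the transverse measure. Call an arc in $N_1$ \emph{admissible} if its tangent vectors satisfy $\|w\|\leq C_1|dx(w)|$. By hyperbolicity, for large $N$ the derivative of $f^N$ maps this cone into a cone whose constant does not depend on $C_1$. So we can fix $C_1$ such that, for all large $N$, the unstable arcs of $g$ in $\Lambda$ are admissible.

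Let $W_\varepsilon(p)$ be the disk of radius $\varepsilon$ about $p$ in its leaf of $\Fs$. Fix $\varepsilon$ so small that $W_{2\varepsilon}(p)\subset V^+$ for all $p\in\Lambda^+$, and $W_\varepsilon(p_0)\subset\Int Q$ for some $p_0\in A$. For all large $N$, every admissible arc $\omega$ of length $1$ has the following properties.
\begin{itemize}
\item[(a)] $f^N(\omega)$ meets $W_{\varepsilon/2}(p)$ for every $p\in A$.
\item[(b)] If the midpoint of $\omega$ lies in $W^s(p_\alpha)$, then $f^N(\omega)$ meets $W_\varepsilon(p)$ for every $p\in W^u(p_\alpha)$.
\end{itemize}

To see (a), note that the sets $W^s(p_\alpha)\cap N_1$ are finitely many compact disks. So $\omega$ has a subarc of definite length in a fixed compact subset of the basin of $A$. After a bounded number of iterates, this subarc projects along short stable disks onto an unstable arc of $A$ of definite length. Now use that $A$ is mixing. For (b), the inclination lemma deals with any fixed compact part of $W^u(p_\alpha)$, uniformly in $\omega$. Outside a large compact part, $p$ lies in $W_{\varepsilon/2}(p')$ for some $p'\in A$, and (a) applies.

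Now let $\omega\subset\Lambda$ be an unstable arc of $g$ of length $3$. Apply (a) to its middle third and to $p_0$. The arc $f^N(\omega)$ meets $Q$ at a point far from both its ends. It lies in $V^+$ and is transverse to $\Fs$. So it runs through $K^+$ from the face $x=-1$ to the face $x=1$. By the choice of $h$ and Proposition \ref{box}(3), the arc $g(\omega)$ crosses every $W^s(p_\alpha)$, far from its ends. By (a) and (b),
$$f^Ng(\omega)\cap W_\varepsilon(p)\neq\emptyset\qquad\text{for every }p\in\Lambda^+ .$$

For large $N$ these disks $W_\varepsilon(p)$ cover $f^N(N_1)$. So the disks $h(W_\varepsilon(p))$ cover $\Lambda$, and $g^2(\omega)$ meets each of them. They have bounded size and lie in leaves of $\Fs|_{N_1}$.

Given $\zeta\in\Lambda$ and $i\geq0$, use the disk containing $g^{-i}(\zeta)$. We find that $g^{i+2}(\omega)$ passes within a constant times $2^{-i}$ of $\zeta$. Every nonempty open subset of $\Lambda$ has an iterate containing such an arc $\omega$. Hence $g|_\Lambda$ is mixing.

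\noindent{\bf Step 3:} The set $\Lambda$ is a Williams solenoid.

Suppose that $\Lambda$ contains a nontrivial continuum in a local stable manifold. Its backward images stay in $\Lambda$. They cannot all be small in their leaves, because $g$ contracts the leaves. So $h^{-1}(\Lambda)\subset f^N(N_1)$ contains a continuum in a small disk of a leaf, with diameter bounded below independently of $N$.

If this happened for arbitrarily large $N$, a Hausdorff limit would be a nontrivial continuum in a local stable manifold of $\Lambda^+$. But such a local stable manifold meets $A$ in a totally disconnected set, and meets the rest of $\Lambda^+$ in a countable set. This is a contradiction. So for large $N$ the set $\Lambda$ is a Williams solenoid attractor.

\noindent{\bf Step 4:} The repeller.

For $|x|,|y|\leq a$, the map $h^{-1}$ moves $(x,y,-a)$ above the level $a$. So Steps 1--3 apply equally to $h^{-1}f^{-N}=h^{-1}g^{-1}h$. They show that
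$$\Lambda'=\bigcap_{j\geq0}g^{-j}(N'),\qquad N'=h(M\setminus\Int V^+),$$
is a Williams solenoid repeller of $g$. In $N'$ its unstable manifolds are tangent to $h(\Fu)$. We have $g^{-1}(N')\subset N_2\subset N'$, so also $\Lambda'=\bigcap_{j\geq0}g^{-j}(N_2)$.

An orbit outside $\Lambda\cup\Lambda'$ passes from $\Int N_2$ into the trapping region $N_1$, and is therefore wandering. So $\Omega(g)=\Lambda\cup\Lambda'$, and $g$ satisfies Axiom A.

\noindent{\bf Step 5:} Transversality.

On $\Lambda\cup\Lambda'$ transversality is part of hyperbolicity. Every other orbit contains a point $\zeta\in\Int N_2$ with $g(\zeta)\in N_1$. At $g(\zeta)$ the stable manifold is tangent to $\Fs$. At $\zeta$ the unstable manifold is tangent to $h(\Fu)$, which equals $\Fu$ on $N_2$. Since $f$ preserves $\Fu$, at $g(\zeta)$ the unstable manifold is tangent to $hf^N(\Fu)=h(\Fu)$. By Lemma \ref{htrans} the two are transverse. Robbin's theorem now shows that $g$ is structurally stable.
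\end{proof}

\begin{remark}
1. The proof of non-transversality in \cite{JNW} uses that the intersection of the two foliations is transverse to the boundary of a punctured meridian disk. Here it need not be: it is tangent to two sides of $\Delta^+$. The argument in the arXiv version of \cite{Po} is carried out with the identification of the two basins normalized to act trivially on the fundamental group. In our terms this corresponds to untwisted annuli, in which every face has two openings. Lemma \ref{functions} does not apply to such diagrams.

2. The genus of our splitting depends on a surgery presentation of $M$ and is usually large. The examples of \cite{MY} and \cite{WZ} have genus two.

{\bf Question :} What is the least genus of a splitting as in Theorem \ref{main}? Which manifolds admit one of genus two?

3. We have not treated non-orientable manifolds, for which Proposition \ref{book} would need a replacement.
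\end{remark}

\end{document}
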